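\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{observation}{Observation}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sum}{\textnormal{SS}}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}

\begin{document}
\title{On the number of sumsets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\bZ_p$ is a $k$-fold sumset if it can be written as $A+\dots+A$ with $k$ summands. We prove that, for every fixed $k\ge 2$, the number of $k$-fold sumsets modulo a prime $p$ is $\Theta\big(p^{3-1/(2k-1)}2^{p/(2k-1)}\big)$, and we describe a typical one. In particular, there are $\Theta(p^{8/3}2^{p/3})$ sets of the form $A+A$. This closes the gap between the bounds $\Omega(p^22^{p/3})$ and $2^{p/3+o(p)}$ of Green and Ruzsa [Studia Sci.\ Math.\ Hungar.\ {\bf 41} (2004), 285--293]. For $k\ge 3$ it improves the earlier upper bound by an exponential factor.
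\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and let $k\ge 2$. We call $S\subseteq\bZ_p$ a {\bf $k$-fold sumset} if $S=kA:=\{a_1+\dots+a_k:a_i\in A\}$ for some $A\subseteq \bZ_p$, and we write $\Sum_k(p)$ for the family of all such sets. Very many sets $A$ can share the same sumset, so the size of this family is far from obvious. We determine it up to a constant factor. Before stating the results, we recall the counting problems from which the method comes and the earlier work on sumsets.

\subsection{Counting sum-free sets}
A set is {\bf sum-free} if it contains no solution of $x+y=z$. Green \cite{Gr04} and Sapozhenko \cite{Sa03} proved the Cameron--Erd\H{o}s conjecture that $\{1,\dots,n\}$ has $O(2^{n/2})$ sum-free subsets. In $\bZ_p$, Green and Ruzsa \cite{GR04} obtained the estimate $2^{p/3+o(p)}$, and Sapozhenko \cite{Sa09} later showed that the true order is $p2^{p/3}$.

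Tran \cite{Tr18} proved that $\Theta(2^{4n/5})$ subsets of $\{1,\dots,n\}$ are unions of two sum-free sets. His argument, which builds on \cite{Gr04,ABMS14,BLST18}, has two stages. First, containers, a removal lemma and inverse theorems for small sumsets show that almost every set to be counted is close to an extremal one. Second, a direct count shows that elements straying past the end of an extremal interval force more sums than they create choices. It is the second stage that turns an error of $2^{o(n)}$ into a constant.

\subsection{Counting sumsets}
The paper of Green and Ruzsa treats sumsets alongside sum-free sets.

\begin{theorem}[Green--Ruzsa]\label{thm:GR}
$\Omega(p^22^{p/3})\le|\Sum_2(p)|\le 2^{p/3+o(p)}$.
\end{theorem}

For the upper bound, they place $A$ approximately inside a set $X$, drawn from a small family, whose popular sums essentially lie in $A+A$. One can then specify $A+A$ with about $|X|$ bits by listing $A$, or with about $p-2|X|$ bits by listing the sums that are not forced. For the lower bound, take a random subset of a progression of length $p/3$ and add one remote point. The sumset consists essentially of a progression of length $2p/3$ and a copy of the random set. The factor $p^2$ counts the progressions.

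Sargsyan \cite{Sar12} considered more summands. For $k$-fold sumsets his bounds are
\[
\Omega\big(2^{p/(2k-1)}\big)\le|\Sum_k(p)|\le 2^{p/(k+1)+o(p)}.
\]
To our knowledge, the order of magnitude for $k=2$ and the exponential growth rate for $k\ge3$ have both remained undetermined. In related work, Alon, Granville and Ubis \cite{AGU10} estimated the number of sets $A+B$ in $\bZ_p$, and Alon and Zamir \cite{AZ25} found an asymptotic formula for the number of sets $A+A$ in $\bZ_2^n$.

\subsection{Our results}
We answer both questions. The lower bound in Theorem \ref{thm:GR} turns out to be too small by a factor of $p^{2/3}$.

\begin{theorem}\label{thm:count}
For every fixed $k\ge2$,
\[
|\Sum_k(p)|=\Theta\Big(p^{3-\frac1{2k-1}}\,2^{\frac{p}{2k-1}}\Big).
\]
In particular, $\bZ_p$ has $\Theta(p^{8/3}2^{p/3})$ subsets of the form $A+A$.
\end{theorem}

The proof shows that a typical sumset comes from a subset of a progression together with two remote points.

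\begin{theorem}\label{thm:structure}
For every $k\ge2$ and $\eps>0$ there is $D$ such that the following holds for all large primes $p$, with $\ell=(p-\log_2p)/(2k-1)$. All but an $\eps$-proportion of the members of $\Sum_k(p)$ are affine images of a set
\[
k\big(C\cup\{-b,\,L-1+a\}\big)\pmod p,
\]
where $C\subseteq\{0,\dots,L-1\}$, $|L-\ell|\le D$, $|a+b-\ell|\le D$ and $a,b\ge p/D$.
\end{theorem}

This explains the fractional power of $p$. Each remote point copies one part of $C$ into the sumset, and the two copies are separated by a run of absent elements. A random string of length $\Theta(p)$ is likely to contain a run of about $\log_2p$ zeros somewhere, so a run of that length costs nothing.

Our proof follows the two stages of \cite{Tr18}, and the idea of playing different descriptions of a sumset against one another is taken from \cite{GR04}. We add two ingredients. One is the observation that, given $o(p)$ extra bits, any of the sets $A,2A,\dots,kA$ determines the last; this yields the exponent $1/(2k-1)$. The other is a comparison of three descriptions at the ends of the progression. No single description loses only a constant factor there, but a suitable geometric mean of the three does.

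\subsection{Organisation and notation}
Section \ref{sec:structure} reduces the theorems to three lemmas and proves the first, a rough structural statement. The other two, which give the upper and lower bounds, are proved in Section \ref{sec:count}. Section \ref{sec:remarks} lists some open problems, and the appendix contains the proofs of three auxiliary facts.

From now on $k\ge2$ is fixed and $p$ is a large prime. Implied constants depend only on $k$, and logarithms are to base $2$. We set
\[
\nu=\frac1{2k-1}\quad\text{and}\quad \ell=\nu(p-\log p),\qquad\text{so that}\quad p2^{\ell}=p^{1-\nu}2^{\nu p}.
\]
Intervals such as $[\alpha,\beta]$ and $[\alpha,\beta)$ consist of integers, and $\pi\colon\bZ\to\bZ_p$ is reduction modulo $p$. An {\bf affine map} of $\bZ_p$ is a map $x\mapsto dx+\mu$ with $d\ne0$. Since $p>k$, these maps preserve $\Sum_k(p)$.

\section{The rough structure of a typical sumset}\label{sec:structure}

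\subsection{Main lemmas and a proof of Theorems \ref{thm:count} and \ref{thm:structure}}
A {\bf frame} is a triple $(L,w,R)$, where $L\le p$ and $w$ are positive integers and $R\subseteq\bZ\setminus[0,L-1]$, such that
\begin{itemize}
\item[(F1)] $w\le\frac1{10}\min\{L,\nu p\}$;
\item[(F2)] $|R|\le4$ and $R\subseteq[-3L/2,5L/2]$;
\item[(F3)] $R$ meets both $[-(L-2w),-1]$ and $[L,2L-1-2w]$.
\end{itemize}
A set $A\subseteq\bZ$ {\bf fits} this frame if $A=C\cup R$, where $\min C=0$, $\max C=L-1$, and $w$ is the least positive integer with
\[
[w,2L-2-w]\subseteq C+C.
\]
We call $C$ the {\bf core} and the elements of $R$ the {\bf outliers}. To each frame we attach the numbers
\[
a=\max R-(L-1),\qquad b=-\min R,\qquad m=a+b,
\]
and the integer $\ga$ defined by
\begin{equation}\label{eq:identity}
kL+(k-2)m+\ga=p+k-1.
\end{equation}
A frame is {\bf reduced} if $a,b\le(p-L+1)/2$ and its outliers are distinct modulo $p$. It is {\bf simple} if $|R|=2$.

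The first lemma, proved in Section \ref{subsec:rough}, allows us to work with frames.

\begin{lemma}[Rough structure]\label{lem:rough}
There is $\de_0>0$ such that all but $2^{(\nu-\de_0)p}$ members of $\Sum_k(p)$ are affine images of $\pi(kA)$ for some $A$ that fits a reduced frame.
\end{lemma}

The second, proved in Section \ref{subsec:upper}, counts the sumsets that frames produce.

\begin{lemma}[Upper bound]\label{lem:upper}
The sets $\pi(kA)$, where $A$ fits a reduced frame, fall into $O(p2^\ell)$ translation classes. Moreover, for every $\eps>0$ there is $D$ such that, for large $p$, all but $\eps p2^\ell$ of these classes arise from simple frames with $|L-\ell|\le D$, $|m-\ell|\le D$ and $a,b\ge p/D$.
\end{lemma}

The third is established by a construction in Section \ref{subsec:lower}.

\begin{lemma}[Lower bound]\label{lem:lower}
$|\Sum_k(p)|=\Omega(p^32^\ell)$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:structure}]
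The members of one translation class have fewer than $p^2$ affine images in total. Lemmas \ref{lem:rough} and \ref{lem:upper} therefore give $|\Sum_k(p)|=O(p^32^\ell)$. Together with Lemma \ref{lem:lower}, this is Theorem \ref{thm:count}. For the same reason, with $D$ as in Lemma \ref{lem:upper}, at most $(\eps+o(1))p^32^\ell$ sumsets fail to have the form described in Theorem \ref{thm:structure}. By Lemma \ref{lem:lower} this is an $O(\eps)$-proportion.
\end{proof}

\subsection{Containers and an inverse theorem}
We use the Cauchy--Davenport inequality $|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for non-empty $X,Y\subseteq\bZ_p$, and the following inverse theorem from \cite{SZ09}.

\begin{lemma}[Serra--Z\'emor]\label{lem:SZ}
There is $\eps_0>0$ such that the following holds for all large primes $p$. If $X\subseteq\bZ_p$ satisfies $|2X|\le\min\{(2+\eps_0)|X|,\,3|X|-4\}$ and $2|2X|-2|X|+3\le p$, then $X$ lies in an arithmetic progression of length $|2X|-|X|+1$.
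\end{lemma}

The next statement is a variant of the granularisation of Green and Ruzsa \cite{GR04} and of the sumset containers of Campos \cite{Ca20}. In the appendix we derive it from Green's removal lemma \cite{Gr05}.

\begin{lemma}[Containers]\label{lem:containers}
As the integer $q$ tends to infinity, there is a family of $2^{o(q)}$ pairs $(X,Y)$ of subsets of $\bZ_q$ such that for all $A,B\subseteq\bZ_q$, some pair in the family satisfies
\[
|A\setminus X|+|B\setminus Y|+|(X+Y)\setminus(A+B)|=o(q),
\]
uniformly in $A$ and $B$.
\end{lemma}

Two translates of a random set cover three quarters of the region in which they overlap, whereas a random set covers only half of it. The following lemma, also proved in the appendix, turns this discrepancy into a saving.

\begin{lemma}[Overlaps]\label{lem:overlap}
Let $I,J,Y$ be finite subsets of an abelian group.
\begin{itemize}
\item[(i)] If $x\ne x'$ and $J\subseteq(x+I)\cap(x'+I)$, then at most $e^{-|J|/1600}2^{|I|}$ sets $C\subseteq I$ satisfy $|J\cap(\{x,x'\}+C)|<0.7|J|$.
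\item[(ii)] At most $e^{-|J|/50}2^{|Y|}$ subsets of $Y$ contain $0.6|J|$ or more elements of $J$.
\end{itemize}
\end{lemma}

We now extend Lemma \ref{lem:containers} to iterated sumsets. Part (ii) is the source of the exponent $\nu$.

\begin{lemma}\label{lem:chain}
The subsets of $\bZ_p$ can be partitioned into $2^{o(p)}$ classes, each equipped with sets $P_1,\dots,P_{k-1}\subseteq\bZ_p$ and $P_k=\bZ_p$, so that the following holds. Put $Q_1=\emptyset$ and $Q_{j+1}=P_1+P_j$. Then for every $1\le j\le k$:
\begin{itemize}
\item[(i)] the sets $jA\setminus P_j$ and $Q_j\setminus jA$ have size $o(p)$, and are the same for all $A$ in the class;
\item[(ii)] within the class, $jA$ determines $kA$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j<k$, let $(X_j,Y_j)$ be the pair that Lemma \ref{lem:containers} provides for $(A,jA)$. Set $P_1=Y_1\cap X_1\cap\dots\cap X_{k-1}$ and $P_j=Y_j$ for $1<j<k$. As $Q_{j+1}\subseteq X_j+Y_j$, all the sets in (i) have size $o(p)$.

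Let $U\subseteq A$ consist of $A\setminus P_1$ together with, for each $j<k$ and each $y\in jA\setminus P_j$, one summand from a representation of $y$ as a sum of $j$ elements of $A$. Then $|U|=o(p)$. We classify $A$ according to the sets $P_j$, the sets in (i), and $U$. This gives $2^{o(p)}$ classes, and (i) holds.

We claim that for $j<k$,
\begin{equation}\label{eq:next}
(j+1)A=(U+jA)\cup\big((j+1)A\cap Q_{j+1}\big).
\end{equation}
Take $x\in A$ and $y\in jA$. If $x\notin P_1$, then $x\in U$. If $y\notin P_j$, then $y=a_1+\dots+a_j$ with $a_1\in U$, so $x+y=a_1+(x+a_2+\dots+a_j)\in U+jA$. Otherwise $x+y\in Q_{j+1}$. This proves \eqref{eq:next}. Both $U$ and $(j+1)A\cap Q_{j+1}$ are constant on the class, so $jA$ determines $(j+1)A$, and (ii) follows.
\end{proof}

\subsection{Reduction to frames}\label{subsec:rough}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Choose $\theta>0$ small in terms of $k$, and then $\de>0$ small in terms of $\theta$. Throughout the proof, $c>0$ is a small absolute constant.

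Fix a class from Lemma \ref{lem:chain}, and let $d_j=|P_j|-|Q_j|$. Within the class, $jA$ is determined by its intersection with $P_j\setminus Q_j$, and $|Q_j\setminus P_j|=o(p)$. So the class produces at most
\begin{equation}\label{eq:class}
2^{|P_j\setminus Q_j|}=2^{d_j+o(p)}
\end{equation}
sets $kA$, for each $j$. We discard the class if some $d_j$ is less than $(\nu-\de)p$.

In a remaining class, no $P_j$ is empty and no $Q_j$ equals $\bZ_p$. Hence $|Q_{j+1}|-|P_j|\ge d_1-1$ by Cauchy--Davenport. In the identity
\[
\sum_{j=1}^kd_j+\sum_{j=1}^{k-1}\big(|Q_{j+1}|-|P_j|\big)=p,
\]
each of the $2k-1$ terms is thus at least $(\nu-\de)p-1$, and so each equals $\nu p+O(\de p)$. In particular, Lemma \ref{lem:SZ} applies to $P_1$. After applying an affine map to all members of the class, we may assume that
\[
P_1\subseteq I:=[0,n-1],\qquad\text{where } n=\nu p+O(\de p).
\]
The set $A\setminus I$ is then constant on the class. We represent $\bZ_p$ by $p$ consecutive integers, each within distance $(p-n+1)/2$ of $I$. Let $M=[3\theta p,2n-3\theta p]$.

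\begin{claim}\label{claim:typical}
All but $2^{n-c\theta p}$ members $A$ of the class have the following property:
\begin{itemize}
\item[$(*)$] $A$ meets $[0,\theta p]$ and $[n-\theta p,n-1]$, and every element of $M$ is a sum of two elements of $A\cap(\theta p,n-\theta p)$.
\end{itemize}
\end{claim}

\begin{proof}
Each element of $M$ is the sum of at least $\theta p/2-2$ disjoint pairs in $(\theta p,n-\theta p)$. So the proportion of subsets of $I$ that violate $(*)$ is $O\big(2^{-\theta p}+p(3/4)^{\theta p/2}\big)$.
\end{proof}

\begin{claim}\label{claim:far}
Suppose that $A\setminus I$ contains either
\begin{itemize}
\item[(a)] an element at distance more than $n+20\theta p$ from $I$, or
\item[(b)] two elements on the same side of $I$, both at distance at least $30\theta p$ from it.
\end{itemize}
Then the members of the class that satisfy $(*)$ produce at most $2^{n-c\theta p}$ sets $kA$.
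\end{claim}

\begin{proof}
By symmetry, we may assume that the elements in question lie to the right of $I$.

(a) Let the element be $x=n-1+d$, so that $n+20\theta p<d\le(p-n+1)/2$. This is impossible for $k=2$. Hence $k\ge3$ and $5n\le p+O(\de p)$. By $(*)$, the set $3A$ contains $[4\theta p,3n-4\theta p]$ and $x+M$. The largest element of $x+M$ is less than $p$, and at least $n+16\theta p$ of its elements exceed $3n$. We have thus found $4n+8\theta p-O(1)$ fixed residues in $3A$, all but $o(p)$ of which lie in $P_3$. Since $|P_3|=5n+O(\de p)$, there are at most $2^{n-7\theta p}$ possibilities for $3A$, and hence for $kA$.

(b) Let the elements be $x$ and $x'$. We may assume that (a) does not occur. Then $J=[2n+20\theta p,2n+29\theta p]$ lies in $(x+I)\cap(x'+I)$ and is disjoint from $Q_2\subseteq2I$. By Lemma \ref{lem:overlap} (i), at most $e^{-|J|/1600}2^n$ members have $|2A\cap J|<0.7|J|$. For every other member, $2A\cap(P_2\setminus Q_2)$ contains at least $0.6|J|$ elements of $J$. By Lemma \ref{lem:overlap} (ii), these members give at most $e^{-|J|/50}2^{n+O(\de p)}$ sets $2A$, and no more sets $kA$.
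\end{proof}

Discard the sets that violate $(*)$ and the classes covered by Claim \ref{claim:far}. As there are $2^{o(p)}$ classes, everything discarded so far accounts for at most $2^{(\nu-\de/2)p}$ sumsets.

Let $A$ be a remaining set. Let $u$ be its largest element below $n-1+30\theta p$, and let $v$ be its smallest element above $-30\theta p$. Put $C=A\cap(v,u)$ and $R=A\setminus C$, so that $|R|\le4$. By $(*)$, the set $C$ contains $A\cap(\theta p,n-\theta p)$, and so $M\subseteq C+C$. Translate $A$ so that $\min C=0$. The parameters of $C$ are then $L=n+O(\theta p)$ and $w=O(\theta p)$. The outliers $u$ and $v$ are within $O(\theta p)$ of $[0,L-1]$, and the others are within $n+O(\theta p)$ of it. Finally, replace each outlier by a representative of its residue class that is closest to $[0,L-1]$. For small $\theta$ the result fits a reduced frame.
\end{proof}

\section{The number of $k$-fold sumsets}\label{sec:count}

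\subsection{Proof overview}
Suppose that $A$ fits a frame. We can specify $\pi(kA)$, up to translation, in three ways: by listing the core, by listing the two ends of the integer set $kA$, or by listing the part of $\pi(kA)$ that lies outside a long arc. If $w$ is bounded, these lists have about $L$, $m$ and $\ga$ bits. For the first two we must also name the frame, which typically costs $\log p$ bits. By \eqref{eq:identity}, the average of the three lengths with weights $k$, $k-2$ and $1$ is then $\ell+\log p+O(1)$, as required.

In Section \ref{subsec:ends} we show that the contribution of a frame decays exponentially in $w$. In Section \ref{subsec:upper} we reduce to simple frames and sum over their parameters. Section \ref{subsec:lower} contains the construction.

\subsection{Three descriptions of a sumset}\label{subsec:ends}
For a family $\cF$ of frames, let $N(\cF)$ be the number of translation classes of sets $\pi(kA)$ with $A$ fitting a frame in $\cF$. Given a frame, let
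\[
K=\big[-(k-2)b,\ 2L-2+(k-2)(L-1+a)\big].
\]
By \eqref{eq:identity}, $|K|=p-\ga$. The first $w$ and the last $w$ elements of $K$ form its two {\bf margins}.

\begin{observation}
Suppose that $A=C\cup R$ fits the frame.
\begin{itemize}
\item[(i)] The set $kA$ contains $\min K+2A$, and it contains every element of $K$ outside the margins.
\item[(ii)] For $y\ge0$, the set $kA\cap(-\infty,\min K+y)$ is determined by $R$ and $C\cap[0,y+b)$.
\end{itemize}
The reflection $x\mapsto L-1-x$ gives analogous statements at the right end of $K$.
\end{observation}

\begin{proof}
(i) The first assertion holds because $-b\in A$. For the second, $2A$ contains the interval $[w,2L-2-w]$, and by (F1) and (F2) its length is at least the largest difference between consecutive elements of $A$. Adding $A$ to it $k-2$ times therefore gives an interval, which is $K$ with the margins removed.

(ii) Every element of $A$ is at least $-b$. So if $k$ of them have sum less than $y-(k-2)b$, then each is less than $y+b$.
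\end{proof}

Let $\cF$ be a family of frames with the same $L$, $m$ and $w$. If $\ga\ge0$, then
\begin{equation}\label{eq:basic}
N(\cF)\le\min\big\{|\cF|2^L,\ |\cF|2^{m+2w},\ 2^{\ga+2w}\big\}.
\end{equation}
The first bound counts the sets $A$. The second counts the integer sets $kA$, using the observation with $y=w$. The third counts the sets $\pi(kA-\min K)$, all of which contain the same arc of length $p-\ga-2w$. If $\ga<0$, the last argument gives
\begin{equation}\label{eq:negative}
N(\cF)\le2^{2w}\le 2^{\nu p/5}.
\end{equation}
The next proposition replaces the loss of $2^{2w}$ by a gain.

\begin{prop}\label{prop:ends}
There is $c>0$, depending only on $k$, such that every family $\cF$ of frames with the same $L$, $m$ and $w$ satisfies
\[
N(\cF)=O\big(|\cF|^{1-\nu}2^{\nu p-cw}\big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:negative} and (F1), we may assume that $\ga\ge0$. We shall use the inequality
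\begin{equation}\label{eq:mean}
\min\{N_1,N_2,N_3\}\le\big(N_1^kN_2^{k-2}N_3\big)^{\nu}.
\end{equation}
Applied to \eqref{eq:basic}, it proves the proposition for bounded $w$, by \eqref{eq:identity}. So let $w$ be large.

Suppose that $A=C\cup R$ fits a frame in $\cF$, and let $T=C\cap[0,w)$. Apply Lemma \ref{lem:containers} to $(T,T)$ in $\bZ_{2w}$, and intersect the two resulting sets with each other and with $[0,w)$. We obtain $X\subseteq[0,w)$, from a family of size $2^{o(w)}$, such that the integer sets
\[
E=T\setminus X\quad\text{and}\quad F=2X\setminus2T
\]
have size $o(w)$. Define $X',E',F'$ in the same way from the reflected core $L-1-C$. By the minimality of $w$, one of $w-1$ and $2L-1-w$ is missing from $C+C$. We sort the sets $A$ into $2^{o(w)}$ {\bf types} according to these six sets and a choice of missing element. It suffices to prove the bound for one type, and by symmetry we may assume that $w-1\notin C+C$.

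Let $r=w-|X|$ and $r'=w-|X'|$. Let $y\ge0$ be the least integer with $[y,w)\subseteq2X$, and let $H=[0,w)\setminus2X$. As $y-1\notin2X$, the set $X\cap[0,y)$ is disjoint from its reflection in $[0,y)$. Hence
\begin{equation}\label{eq:deficit}
|X\cap[0,y)|\le r\quad\text{and}\quad|H|\le y\le2r.
\end{equation}
The same holds at the right end with $r'$ in place of $r$. We now refine each bound in \eqref{eq:basic}.
\begin{itemize}
\item[1.] Since $E$ and $E'$ are fixed, the type has at most $N_1=|\cF|2^{L-r-r'}$ members.
\item[2.] Fix the frame. By Observation (ii) and \eqref{eq:deficit}, there are at most $2^{b+r}$ possibilities for the part of $kA$ below $\min K+y$. By Observation (i), $kA$ contains $\min K+([y,w)\setminus F)$. Arguing likewise on the right, we find at most $N_2=|\cF|2^{m+r+r'+o(w)}$ integer sets $kA$.
\item[3.] The set $\pi(kA-\min K)$ contains $[0,w)\setminus(H\cup F)$, which leaves at most $2^{|H|+o(w)}\le2^{2r+o(w)}$ possibilities for its intersection with $[0,w)$. Arguing likewise on the right, we find at most $N_3=2^{\ga+2r+2r'+o(w)}$ such sets.
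\end{itemize}
In the product $N_1^kN_2^{k-2}N_3$ the terms in $r$ and $r'$ cancel, and the right side of \eqref{eq:mean} is $O(|\cF|^{1-\nu}2^{\nu p+o(w)})$. The proposition is therefore a consequence of the following claim.

\begin{claim}
For some absolute constant $c_0>0$, the type can be split into at most two parts, in each of which $N_1$ or $N_3$ may be multiplied by $2^{-c_0w}$.
\end{claim}

To prove the claim, set $\eta=10^{-5}$.

\noindent{\bf Case 1:} $|H|\le2r-\eta w$.

The argument for $N_3$ already saves a factor of $2^{-\eta w}$.

\noindent{\bf Case 2:} $r\le(1/2-\eta)w$.

At least $\lfloor w/2\rfloor-r\ge\eta w-1$ disjoint pairs $\{i,w-1-i\}$ lie in $X$, and none of them lies in $C$. So $N_1$ may be multiplied by $(3/4)^{\eta w-1}$.

\noindent{\bf Case 3:} $|H|>2r-\eta w$ and $r>(1/2-\eta)w$.

Here $r<(1+\eta)w/2$ and $|H|>(1-3\eta)w$. Doubling maps $X\cap[0,w/2)$ injectively into $[0,w)\setminus H$, so $|X\cap[0,w/2)|<3\eta w$. By (F3), we can fix for each frame an outlier $-d$ with $1\le d\le L-2w$. Let $J=[w/2,w)$ and $I=[w/2,L-w)$, and note that $J\subseteq I\cap(I-d)$.

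The first part consists of the sets $A$ with $|J\cap(\{0,-d\}+C)|<0.7|J|$. We choose $C$ separately on $[0,w/2)$, on $I$ and on $[L-w,L)$. By Lemma \ref{lem:overlap} (i), each frame has at most
\[
2^{3\eta w}\cdot e^{-|J|/1600}2^{L-3w/2}\cdot2^{w-r'}\le2^{L-r-r'}\cdot2^{4\eta w}e^{-|J|/1600}
\]
such cores. As $|J|\ge(w-1)/2$, this improves $N_1$ as required.

In the second part, $\pi(kA-\min K)$ contains at least $0.7|J|$ elements of $J$, because $\{0,-d\}+C\subseteq2A$. By Lemma \ref{lem:overlap} (ii), the number of possibilities for its intersection with $[0,w)$ is at most $e^{-|J|/50}2^w\le2^{2r}\cdot2^{2\eta w}e^{-|J|/50}$. This improves $N_3$, and proves both the claim and the proposition.
\end{proof}

\subsection{Summing over frames}\label{subsec:upper}
For a frame with $\ga>0$, the complement of $\pi(K)$ consists of the residues $\pi(\max K+i)$ with $1\le i\le\ga$. We refer to these as {\bf positions} $1,\dots,\ga$. Note that $\min K\equiv\max K+\ga+1\pmod p$.

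If $L-1+d$ is an outlier with $d>0$, then $kA$ contains $(k-2)\max R+(L-1+d)+C$. So $\pi(kA)$ contains every position in
\begin{equation}\label{eq:right}
C+(d-L+1).
\end{equation}
Similarly, an outlier $-d<0$ places in $\pi(kA)$ every position in
\begin{equation}\label{eq:left}
C+(\ga+1-d).
\end{equation}
The {\bf window} of an outlier is the corresponding translate of $[0,L-1]$.

\begin{proof}[Proof of Lemma \ref{lem:upper}]
There are $O(p^6)$ frames. Call a frame {\bf negligible} if it produces at most $p^{-6}2^{\nu p}$ translation classes. Together, the negligible frames produce $O(2^{\nu p})=o(p2^\ell)$ classes.

\begin{claim}\label{claim:log}
There is $\La=O(\log p)$, with $\La\ge1$, such that every reduced frame which is not negligible has the following properties:
\begin{itemize}
\item[(i)] $w\le\La$, and each of $L,m,\ga$ is within $\La$ of $\nu p$;
\item[(ii)] every outlier other than $\min R$ and $\max R$ is within $\La$ of $[0,L-1]$.
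\end{itemize}
\end{claim}

\begin{proof}
Proposition \ref{prop:ends} gives $w=O(\log p)$. Then \eqref{eq:basic} and \eqref{eq:negative} give $L,m,\ga\ge\nu p-O(\log p)$. By \eqref{eq:identity}, both $L$ and $\ga$ equal $\nu p+O(\log p)$, and so does $m$ if $k\ge3$. It follows that
\begin{equation}\label{eq:ab}
a,b\le\nu p+O(\log p),
\end{equation}
where for $k=2$ we use that the frame is reduced.

Suppose that two different windows have $h$ positions in common. By Lemma \ref{lem:overlap} (i), for all but $e^{-h/1600}2^L$ cores the set $\pi(kA)$ contains at least $0.7h$ of them. By Lemma \ref{lem:overlap} (ii), there are at most $e^{-h/50}2^{\ga+2w}$ such sets $\pi(kA)$. Since the frame is not negligible, $h=O(\log p)$.

If $L-1+d\in R$ and $0<d<a$, then by \eqref{eq:ab} the windows of this outlier and of $\max R$ share at least $d-O(\log p)$ positions. Hence $d=O(\log p)$. The left side is symmetric, and (ii) follows.

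It remains to bound $m$ from above when $k=2$. The windows of $\max R$ and $\min R$ coincide only if $m=\ga+L$, that is, if $\max R-\min R=p$. This does not happen in a reduced frame. By \eqref{eq:ab}, these windows share at least $m-\ga-O(\log p)$ positions, so $m\le\ga+O(\log p)$.
\end{proof}

Only $O(\La^6)$ frames satisfy (i), (ii) and $\min\{a,b\}\le100\La$. By Proposition \ref{prop:ends} they produce $O(\La^62^{\nu p})=o(p2^\ell)$ classes.

Now let $A$ fit a frame that satisfies (i), (ii) and $a,b>100\La$. Move all outliers other than $\min A$ and $\max A$ into the core, and translate so that the new core starts at $0$. Each end of the core moves by at most $\La$, so $w$ grows by at most $2\La$. The translated set fits a simple frame with
\begin{equation}\label{eq:simple}
w\le3\La,\qquad|L-\nu p|\le3\La,\qquad|m-\nu p|\le3\La,\qquad a,b\ge99\La.
\end{equation}
(Condition (F3) holds because $a,b\le m-99\La\le L-2w$.) Let $\cF(L,m,w)$ be the family of simple frames that satisfy \eqref{eq:simple} and have the given parameters. Such a frame is determined by $a$, so $|\cF(L,m,w)|\le p$.

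\begin{claim}\label{claim:sum}
Write $L=\ell+s$ and $m=\ell+t$. For some $c_1>0$ depending only on $k$,
\[
N\big(\cF(L,m,w)\big)=O\big(p2^\ell\cdot2^{-c_1(w+|s|+|t|)}\big).
\]
\end{claim}

\begin{proof}
Let $\rho=N(\cF(L,m,w))/(p2^\ell)$. Proposition \ref{prop:ends} gives
\begin{equation}\label{eq:rho1}
\rho=O(2^{-cw}).
\end{equation}
By \eqref{eq:identity}, we have $\ga=\ell+\log p-ks-(k-2)t+k-1$. We shall show that there are positive constants $\alpha$ and $\beta$ with
\begin{equation}\label{eq:rho2}
\rho=O\big(2^{2w+\min\{s,\ t,\ -\alpha s-\beta t\}}\big).
\end{equation}
For $k\ge3$, this follows from \eqref{eq:basic} with $(\alpha,\beta)=(k,k-2)$.

For $k=2$ we take $(\alpha,\beta)=(3/2,1/2)$. Let $h=m-L=t-s$, so that $-\alpha s-\beta t=-2s-h/2$. If $h\le0$, then \eqref{eq:basic} again suffices. Suppose that $h>0$. By \eqref{eq:simple}, we have $h\le6\La$ and $|\ga-m|\le10\La$. So the first $h$ positions lie only in the window of $\max R$, and the last $h$ positions lie only in the window of $\min R$. For $1\le i\le h$, formulas \eqref{eq:right} and \eqref{eq:left} show that positions $i$ and $\ga-h+i$ both correspond to the point $L-1-a+i$ of $[0,L-1]$. Since $2A=2C\cup(R+C)\cup2R$ and $2C\subseteq K$, the pattern of $\pi(2A)$ on the last $h$ positions repeats its pattern on the first $h$, with at most $|2R|=3$ discrepancies. The third bound in \eqref{eq:basic} thus improves to
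\[
(h+1)^32^{\ga+2w-h}=O\big(2^{\ga+2w-h/2}\big),
\]
and \eqref{eq:rho2} follows.

As $\alpha,\beta>0$, the minimum in \eqref{eq:rho2} is negative unless $s=t=0$. By homogeneity it is at most $-c'(|s|+|t|)$ for some $c'>0$. A weighted geometric mean of \eqref{eq:rho1} and \eqref{eq:rho2}, with a sufficiently small weight on \eqref{eq:rho2}, now proves the claim.
\end{proof}

Summing over $L$, $m$ and $w$ gives the first assertion of the lemma. For the second, choose $D_0$ so that the triples with $w+|s|+|t|>D_0$ contribute at most $\eps p2^\ell/3$. For each of the $O(D_0^3)$ other triples, the frames with $\min\{a,b\}<p/D$ produce at most $(2p/D)2^{\ell+D_0}$ classes, by \eqref{eq:basic}. It remains to take $D$ large in terms of $D_0$ and $\eps$.
\end{proof}

\subsection{A construction}\label{subsec:lower}
When we pass to affine images, we need to know that few of them coincide. For this we use the following fact, proved in the appendix.

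\begin{lemma}\label{lem:progressions}
Let $100\le\ga\le p/2$. If $P\subseteq\bZ_p$ is an arithmetic progression of length $\ga$ whose difference is not $\pm1$, then $|P\cap\pi([1,\ga])|\le0.99\ga$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Choose $L$ so that $g=p-(2k-1)L+k-1$ lies in $[\log p+4,\log p+2k+3]$. Then $L=\ell+O(1)$. We take $m=L$, so that $\ga=L+g$ by \eqref{eq:identity}. Let $a\in[L/3,2L/3]$ and $b=L-a$, and suppose that $2a\ne\ga$ and $2b\ne\ga$. Consider
\[
A=C\cup\{-b,\,L-1+a\},\quad\text{where } C\subseteq[0,L-1]\text{ and }2C=[0,2L-2].
\]

We first compute $\pi(kA)$. As in Observation (i), $kA\supseteq K$. A sum lies in $K$ if it uses at least two elements of $C$. Since $|a-b|<L$, the same is true if it uses both outliers. The sums that use one element of $C$ and $k-1$ copies of one outlier are described by \eqref{eq:right} and \eqref{eq:left}. They copy $C\cap[b,L-1]$ onto positions $1,\dots,a$ and $C\cap[0,b-1]$ onto the last $b$ positions, and they miss the $g$ positions in between.

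Two sums remain, namely $\max K+2a$ and $\min K-2b$. Each reduces either to an element of $\pi(K)$ or to a position in one of the two copied blocks, other than $1$ and $\ga$. So they contribute nothing new, provided that $C$ contains a certain set $V_a\subseteq[0,L-1]\setminus\{b-1,b\}$ of size at most two.

Let $D$ be a large absolute constant. Choose $C$ uniformly among the subsets of $[0,L-1]$ that contain $[0,D]\cup[L-1-D,L-1]\cup V_a$ and avoid $b-1$ and $b$. The probability that $2C\ne[0,2L-2]$ is at most $2\sum_{y>D}(3/4)^{y/2-2}\le1/4$. The probability that $C$ misses $g$ consecutive elements of $[0,L-1]$ is at most $L2^{-(g-2)}\le1/4$. Hence there are $\Omega(p2^\ell)$ pairs $(a,C)$ for which neither event occurs.

For such a pair, the complement of $\pi(kA)$ has exactly one maximal run of $g$ or more consecutive positions, namely $a+1,\dots,a+g$. So $\pi(kA)$ determines $a$, and then $C$. Translate each of these sumsets so that position $i$ becomes the residue $i$. We obtain a family $\cG\subseteq\Sum_k(p)$ of $\Omega(p2^\ell)$ distinct sets, whose complements lie in $\Gamma=\pi([1,\ga])$ and contain both of its endpoints.

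Delete from $\cG$ every set whose complement also lies in a progression of length $\ga$ with difference other than $\pm1$. By Lemma \ref{lem:progressions}, at most $p^22^{0.99\ga}=o(p2^\ell)$ sets are deleted. If an affine map $x\mapsto dx+\mu$ now takes one member of $\cG$ to another, then $d=\pm1$. Moreover, the map preserves $\Gamma$, which is the shortest arc containing the complement of either set. Only two maps do this, so the members of $\cG$ have at least $p(p-1)|\cG|/2=\Omega(p^32^\ell)$ distinct affine images.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We have determined the order of magnitude of $|\Sum_k(p)|$ for every fixed $k$. Two further questions suggest themselves.

\subsection*{An asymptotic formula}
Our argument does not give the implied constant. In the construction, the chance of finding a run of $g$ zeros depends on $p2^{-g}$, and $g$ is confined to one residue class modulo $2k-1$. We therefore expect the ratio $|\Sum_k(p)|/(p^32^\ell)$ to behave like a periodic function of $\log p$, depending on the residue of $p$ modulo $2k-1$, rather than to converge. We have not proved this.

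\subsection*{Other linear forms}
One can also count the sets $\lambda_1\cdot A+\dots+\lambda_k\cdot A$, where $\lambda\cdot A=\{\lambda x:x\in A\}$ and the $\lambda_i$ are fixed non-zero integers. Identity \eqref{eq:next} relies on exchanging two summands, and so it does not carry over directly to unequal coefficients. It would be interesting to know the exponential growth rate for a general form.

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:containers}]
We use a sampling argument of the kind familiar from graph containers, together with the inequality $t(1-\alpha)^t\le1/\alpha$ for $t\ge0$ and $0<\alpha<1$.

Form $U\subseteq A$ and $U'\subseteq B$ by keeping each element independently with probability $q^{-1/4}$, and let $Z=U+U'\subseteq A+B$. Call a pair $(x,y)$ {\bf bad} if $x+y\notin Z$. An element with $t$ representations in $A\times B$ is missing from $Z$ with probability $(1-q^{-1/2})^t$. So the expected number of bad pairs in $A\times B$ is at most $q^{3/2}$. By Markov's inequality, we can fix $U$ and $U'$ of size $O(q^{3/4})$ for which there are $O(q^{3/2})$ such pairs.

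Next form $V\subseteq B$ by keeping each element with probability $q^{-2/3}$, and let $X_0=\{x\in\bZ_q:x+V\subseteq Z\}$. The expected size of $A\setminus X_0$ is $O(q^{5/6})$. An element that forms a bad pair with $t$ elements of $B$ lies in $X_0$ with probability $(1-q^{-2/3})^t$. So the expected number of bad pairs in $X_0\times B$ is at most $q^{5/3}$. Fix $V$ of size $O(q^{1/3})$ for which both bounds hold up to a constant factor. Let $Y_0$ be the set of $y\in\bZ_q$ that form a bad pair with at most $q^{5/6}$ elements of $X_0$. Then $|B\setminus Y_0|=O(q^{5/6})$, and $X_0\times Y_0$ contains at most $q^{11/6}$ bad pairs.

Green's removal lemma \cite[Theorem 1.5]{Gr05} states that if three subsets of an abelian group of order $q$ give $o(q^2)$ solutions of $x+y=z$, with one variable from each, then all solutions can be destroyed by deleting $o(q)$ elements from each set. Applied to $X_0$, $Y_0$ and $\bZ_q\setminus Z$, it gives $X\subseteq X_0$ and $Y\subseteq Y_0$ with
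\[
|X_0\setminus X|+|Y_0\setminus Y|+|(X+Y)\setminus Z|=o(q).
\]
The pair $(X,Y)$ has the required property. It can be chosen to depend only on $(U,U',V)$, for which there are $2^{o(q)}$ possibilities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Suppose that a function of independent variables changes by at most $c_i$ when the $i$th variable is changed. By \cite{McD89}, it deviates from its mean by at least $\lambda$ in a given direction with probability at most $\exp(-2\lambda^2/\sum c_i^2)$.

(i) For a uniformly random $C\subseteq I$, the quantity $|J\cap(\{x,x'\}+C)|$ has mean $3|J|/4$. It depends on at most $2|J|$ elements of $I$, each of which affects it by at most $2$. Take $\lambda=|J|/20$.

(ii) The number of elements of $J$ in a uniformly random subset of $Y$ has mean at most $|J|/2$. It depends on at most $|J|$ elements, each of which affects it by $1$. Take $\lambda=|J|/10$.
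\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:progressions}]
Let $\Gamma=\pi([1,\ga])$, let $d$ be the difference of $P$, and write $\|z\|$ for the distance from $z$ to $0$ in $\bZ_p$. As $\ga\le p/2$, we have $|\Gamma\cap(\Gamma+z)|=\max\{\ga-\|z\|,0\}$. Suppose that $|P\cap\Gamma|>0.99\ga$. For $1\le j\le j_0:=\lfloor\ga/10\rfloor$,
\[
|\Gamma\cap(\Gamma+jd)|\ge|P\cap(P+jd)|-0.02\ga\ge0.98\ga-j,
\]
and so $\|jd\|\le0.02\ga+j<p/4$. By induction, $\|jd\|=j\|d\|$ for all these $j$. Hence $j_0\|d\|\le0.02\ga+j_0<2j_0$, which forces $d=\pm1$.
\end{proof}

\end{document}
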